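# The Dantzig selector beyond $1/\sqrt2$: sharp isometry thresholds for the oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $y=X\beta+z$, where $X$ has unit-normed columns, $\beta\in\mathbf R^p$ is $S$-sparse and $z\sim N(0,\sigma^2I)$. Candès and Tao proved that the Dantzig selector comes within a factor $\log p$ of the ideal risk if $X$ obeys a restricted isometry condition. The weakest known condition on $\delta_{2S}$ is $\delta_{2S}<1/\sqrt2$, which is sharp when the columns may have unequal norms. We show that in the original, normalized setting the exact threshold for large $S$ is $\sqrt3-1$. Below it, a linear program obeys
$$\|\hat\beta-\beta\|^2\le C\sum_j\min\big(\beta_{(j)}^2,\ \sigma^2\log(ep/j)\big),$$
and no estimator can do better by more than a constant factor.

We then ask how far any efficient method can go. Under a standard type of planted sparse vector hypothesis, none attains this bound beyond $\delta_{tS}=1-1/(2t)$; for $t=2$ this is $3/4$. For every sufficiently large $t$, we give a polynomial-time estimator which attains it whenever $\delta_{tS}<1-1/(2t)$. This range is strictly larger than that of the Dantzig selector.

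## 1. Introduction

Regression problems with many more predictors than observations are routine in imaging, genomics and signal acquisition. Their standard model is
$$y=X\beta+z,\qquad z\sim N(0,\sigma^2I_n),\tag{1.1}$$
where $X$ is an $n\times p$ matrix and $\beta$ has at most $S$ nonzero entries. How small an error can a tractable estimator guarantee? And how correlated may the predictors be before the guarantee is lost?

Throughout, **the columns of $X$ have unit norm**, $\sigma>0$ is known, $t\ge2$ is an integer and $tS\le p$. We write $\|\cdot\|$ for the Euclidean norm and $\beta_{(1)}\ge\beta_{(2)}\ge\cdots$ for the ordered magnitudes of the entries of $\beta$.

### 1.1. Restricted isometries and the oracle inequality

Let $\delta_K$ be the least $\delta$ such that $\big|\|Xx\|^2-\|x\|^2\big|\le\delta\|x\|^2$ for all $K$-sparse $x$. The Dantzig selector minimizes $\|b\|_1$ subject to a bound of order $\sigma\sqrt{\log p}$ on $\|X^T(y-Xb)\|_\infty$. The main theorem of Candès and Tao [9] states that, with high probability,
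$$\|\hat\beta-\beta\|^2\le C\log p\,\Big(\sigma^2+\sum_i\min(\beta_i^2,\sigma^2)\Big),\tag{1.2}$$
provided that $\delta_{2S}+\theta_{S,2S}<1$, where $\theta$ denotes their restricted orthogonality constant. This hypothesis forces $\delta_{2S}<2/3$, since splitting a support into two random halves shows that $\delta_{2S}\le2\theta_{S,S}$.

Cai and Zhang [7] obtained (1.2) under the condition $\delta_{tS}<\sqrt{1-1/t}$. Examples in [7, 10] show that $\ell_1$ minimization can fail just above this value, and the condition has since been regarded as final. The columns in those examples are not unit-normed, however, and this turns out to matter. Put
$$\delta_{DS}(t)=\sqrt{t^2-1}-t+1,\qquad \delta_*(t)=1-\frac1{2t}.$$
Then $\sqrt{1-1/t}<\delta_{DS}(t)<\delta_*(t)$. For $t=2$ these three numbers are $0.707\ldots$, $0.732\ldots$ and $0.75$.

### 1.2. A sharp condition and a sharp bound

Define
$$\lambda_j=\sigma\sqrt{\log(ep/j)},\qquad \mathcal R(\beta)=\sum_j\min(\beta_{(j)}^2,\lambda_j^2).\tag{1.3}$$
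We always have $\mathcal R(\beta)\le\log(ep)\sum_i\min(\beta_i^2,\sigma^2)$. The logarithm disappears when a fixed fraction of the $p$ entries exceed $\sigma$. Consider the linear program
$$\min\|b\|_1\quad\text{subject to}\quad\sum_{i\le j}\big(X^T(y-Xb)\big)_{(i)}\le6j\lambda_j,\qquad1\le j\le S.\tag{1.4}$$

**Theorem 1.1.** *Let $\delta<\delta_{DS}(t)$. There are constants $S_0$ and $C$, depending only on $t$ and $\delta$, with the following property. If $S\ge S_0$, $\delta_{tS}\le\delta$ and $\beta$ is $S$-sparse, then with probability at least $1-1/p$ every solution of (1.4) obeys*
$$\|\hat\beta-\beta\|^2\le C\,\mathcal R(\beta).\tag{1.5}$$

Replacing every $\lambda_j$ by $\lambda_1$ turns (1.4) into the original Dantzig selector, and the proof is unchanged. Thus (1.2) itself holds for $\delta_{2S}<\sqrt3-1$ and large $S$. Neither the hypothesis nor the conclusion of Theorem 1.1 can be improved.

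**Theorem 1.2.** (a) *Let $\delta>\delta_{DS}(t)$. For all large $S$ there is a design with $\delta_{tS}\le\delta$, and there are $S$-sparse vectors $\beta$, for which the error of (1.4) is arbitrarily large on the event that $\beta$ is feasible. The same holds for the original Dantzig selector.*

(b) *Let $S\le p/2$. For every design, every estimator and every $S$-sparse $\beta$, there is a $\beta'$ with $\beta'_{(j)}\le\beta_{(j)}$ for all $j$ such that, under $\beta'$, we have $\|\hat\beta-\beta'\|^2\ge c\,\mathcal R(\beta)$ with probability at least $1/8$. Here $c>0$ is absolute.*

### 1.3. Ideal estimation in polynomial time

If computation is free, the identifiability condition $\delta_{2S}<1$ suffices for (1.5); see [5] or the end of Section 3.4. One would like an efficient estimator for this whole range. The next two theorems indicate that there is none, and they locate the boundary.

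**Theorem 1.3.** *There is an absolute constant $t_0$ with the following property. For every $t\ge t_0$ and $\delta<\delta_*(t)$, a deterministic polynomial-time estimator obeys (1.5) with probability at least $1-1/p$ whenever $\delta_{tS}\le\delta$ and $\beta$ is $S$-sparse. The constant $C$ depends only on $t$ and $\delta$.*

Here polynomial means polynomial in $n$, $p$ and $\log(2+\|y\|/\sigma)$ for fixed $t$ and $\delta$. As is customary, we treat convex programs, symmetric eigenvalue problems and scalar equations as solved exactly.

The converse rests on the hardness of sparse principal component analysis with a negative spike [6, 11, 12], in the following form.

**Hypothesis H.** *Let $p=S^3$ and $n=\lceil S^{3/2}\rceil$, and let $T$ be a uniformly random set of $S$ indices. No randomized polynomial-time test distinguishes, with error probability tending to zero, between $n$ samples from $N(0,I_p)$ and $n$ samples from $N\big(0,\,I_p-(1-S^{-2})\mathbf 1_T\mathbf 1_T^T/S\big)$.*

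The cited papers use spikes with random signs, whereas ours is nonnegative. Section 3.5 checks that the usual low-degree evidence applies to it.

**Theorem 1.4.** *Assume Hypothesis H, and let $t\ge2$ and $\delta>\delta_*(t)$. No randomized polynomial-time estimator obeys (1.5), or even (1.2), with probability tending to one as $S\to\infty$, uniformly over designs with $\delta_{tS}\le\delta$ and $S$-sparse $\beta$.*

Under Hypothesis H, then, $1-1/(2t)$ is the exact computational threshold for all $t\ge t_0$, and $\ell_1$ minimization does not reach it. For smaller $t$ we do not determine the threshold. At order $2S$ we show that it lies between $\sqrt3-1$ and $3/4$.

### 1.4. Organization of the paper

Section 2 describes the designs from which the two thresholds arise. Section 3 proves the theorems. Section 4 discusses what remains open and earlier work. The Appendix proves the key proposition behind Theorem 1.3.

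## 2. Extremal designs

Let $K=tS$, and let $\mathbf 1$ be the vector of ones.

**Lemma 2.1.** *Suppose that $S$ entries of $h$ equal $1$ and the others equal $-a$, where $0\le a\le1$. Then every $K$-sparse $x$ obeys*
$$\frac{\langle h,x\rangle^2}{S}\le\Lambda(a)\Big(\|x\|^2+\frac{\langle\mathbf 1,x\rangle^2}K\Big),\qquad\Lambda(a)=\frac{2t-1+2(t-1)a+(t^2-1)a^2}{2t}.$$

*Proof.* Put $c=(1-(t-1)a)/(2t)$, so that $1-c\ge a+c>0$. Write $\langle h,x\rangle=\langle h-c\mathbf 1,x\rangle+c\langle\mathbf 1,x\rangle$. The Cauchy–Schwarz inequality gives the claim with the constant $(1-c)^2+(t-1)(a+c)^2+tc^2$, which equals $\Lambda(a)$. ∎

Consider the Gram matrix
$$I-\frac{hh^T}{\|h\|^2}+\omega\,\frac{\mathbf 1\mathbf 1^T}{K},\qquad\omega=\frac{S\Lambda(a)}{\|h\|^2}.\tag{2.1}$$
By the lemma, its quadratic form on $K$-sparse unit vectors lies in $[1-\omega,1+\omega]$. Its diagonal entries are $1+O(1/S)$. Two choices of $h$ matter.

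* If $S/a$ entries equal $-a$, then $h$ is a null vector with half of its $\ell_1$ mass on $S$ coordinates. Here $\omega=\Lambda(a)/(1+a)$, and the choice $a=t/\sqrt{t^2-1}-1$ gives $\omega=\delta_{DS}(t)$. This design defeats $\ell_1$ minimization, although an eigenvector computation reveals $h$.
* If $a=0$, then $\omega=\delta_*(t)$, and (2.1) maps $h$ to a multiple of $\mathbf 1$. The correlations with the response then say nothing about the support of $h$. Replacing (2.1) by a sample version hides the support in the design as well.

## 3. Proof of theorems

Write $G=X^TX$ and $q(x)=\|Xx\|^2-\|x\|^2$. Because the columns are normalized, $q(x)=\sum_{i\ne j}G_{ij}x_ix_j$. Let $\|x\|_{(j)}$ be the Euclidean norm of the $j$ largest entries of $x$.

### 3.1. The underlying geometry

For an integer $K\ge2$ define, with the convention $0/0=0$,
$$N(x)^2=\min\Big\{\sum_i x_i^2/\rho_i:\ 0\le\rho_i\le1,\ \sum_i\rho_i\le K\Big\}.$$
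This is the $K$-support norm [1, 16]. It is dual to $\|\cdot\|_{(K)}$, because $\sup_x\{2\langle w,x\rangle-N(x)^2\}=\max_\rho\sum_i\rho_iw_i^2$. The choice $\rho_i=|x_i|/(|x_i|+\|x\|_1/K)$ gives the upper bound in
$$\|x\|^2\le N(x)^2\le\|x\|^2+\|x\|_1^2/K.\tag{3.1}$$

The form $q$ has no diagonal terms, so random sparsification preserves it on average. This is the source of the gain over $1/\sqrt2$.

**Lemma 3.1.** *Every $x\in\mathbf R^p$ obeys $|q(x)|\le(1+3/\sqrt K)\,\delta_K\,N(x)^2$.*

*Proof.* If $x$ has $j>K$ nonzero entries, averaging over the $K$-element subsets of its support gives $|q(x)|\le\delta_K\frac{j-1}{K-1}\|x\|^2$.

Now take $\rho$ optimal for $N(x)$ and put $\tilde x_i=x_i\xi_i/\rho_i$, where the $\xi_i$ are independent Bernoulli variables with means $\rho_i$. Then $\mathbf Eq(\tilde x)=q(x)$. With $Y_i=\sum_{l\ne i}\xi_l$, the first observation gives
$$|q(x)|\le\delta_K\sum_i\frac{x_i^2}{\rho_i}\,\mathbf E\max\Big(1,\frac{Y_i}{K-1}\Big).$$
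The mean and variance of $Y_i$ are at most $K$. Each expectation is therefore at most $1+(1+\sqrt K/2)/(K-1)\le1+3/\sqrt K$. ∎

**Corollary 3.2.** *Suppose that $(1+3/\sqrt K)\delta_K\le\omega-3\varepsilon$ with $\varepsilon>0$. For all vectors $x,h,v$, putting $u=x+h$, we have*
$$\|u\|^2-\|x\|^2-q(v)+\varepsilon\|h\|^2\le\omega\Big[N(x)^2+\frac{N(u+v)^2+N(u-v)^2}2\Big]+\frac{\|Gh\|_{(K)}^2}{2\varepsilon}.\tag{3.2}$$

*Proof.* We have the identity
$$\|u\|^2-\|x\|^2-q(v)=\langle Gh,u+x\rangle+q(x)-\tfrac12\big(q(u+v)+q(u-v)\big).$$
Let $B$ be the bracket in (3.2). By convexity, $B\ge N(x)^2+N(u)^2$. Hence $\langle Gh,u+x\rangle\le\varepsilon B+\|Gh\|_{(K)}^2/(2\varepsilon)$ and $\|h\|^2\le2B$. Lemma 3.1 bounds the remaining terms by $(\omega-3\varepsilon)B$. ∎

The next lemma supplies a good $x$ when $h$ lies in the cone of $\ell_1$ descent.

**Lemma 3.3.** *Let $K=tk$ and $\omega=\delta_{DS}(t)$. If $\|h_{T^c}\|_1\le\|h_T\|_1$ and $|T|=k$, then some $x$ obeys*
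$$\|x+h\|^2-\|x\|^2\ge\omega\big(N(x)^2+N(x+h)^2\big).$$

*Proof.* The difference of the two sides is concave in $x$ and attains its maximum. At a maximizer, $h=w+w'$, where $2w$ and $2w'$ are subgradients of $\omega N^2$ at $x+h$ and at $x$. By Fenchel's equality the maximum is
$$\|w'\|^2-\|w\|^2+\big(\|w\|_{(K)}^2+\|w'\|_{(K)}^2\big)/\omega.$$
Let $a=w_{(K)}$ and $b=w'_{(K)}$, and put
$$\Psi(\xi,\zeta)=(\xi^2-a^2)_++(\zeta^2-b^2)_+-\omega(\xi^2-\zeta^2).$$
We must show that $\sum_i\Psi(w_i,-w_i')+K(a^2+b^2)\ge0$.

Let $c$ be the median of $\omega a/(2+\omega)$, $b$ and $a$, and put $\nu=\omega(a+c)$. We claim that
$$\text{(i)}\ \ \Psi\ge-\nu|\xi-\zeta|,\qquad\text{(ii)}\ \ \Psi+t(a^2+b^2)\ge\nu|\xi-\zeta|.$$
Using (i) off $T$ and (ii) on $T$ bounds the sum below by $\nu(\|h_T\|_1-\|h_{T^c}\|_1)\ge0$, as required.

For (i), we may assume $\xi>|\zeta|$ and $\xi+\zeta>a+c$, since otherwise the claim is immediate or follows by symmetry. Then $\xi>c$, and
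$$\omega(\xi^2-\zeta^2)-\nu(\xi-\zeta)=\omega(\xi-a)(\xi-c)+\omega(\zeta-c)(a-\zeta).$$
The first term is at most $(\xi^2-a^2)_+$. The second is positive only if $c<\zeta<a$. In that case $b\le c$ and $\omega(a-\zeta)\le\omega(a-c)\le2c$, so the term is at most $\zeta^2-c^2\le(\zeta^2-b^2)_+$.

For (ii), let $f\in[0,1]$. Then $\Psi\ge(1-\omega)\xi^2+(\omega+f)\zeta^2-a^2-fb^2$. After minimizing over $\xi$ and $\zeta$, it suffices to choose $f$ so that
$$\frac{\nu^2}4\Big(\frac1{1-\omega}+\frac1{\omega+f}\Big)\le(t-1)a^2+(t-f)b^2.$$
We use the identity $t-1=\omega^2/(2(1-\omega))$. If $c\le b$, take $f=1-\omega$. The left side is then at most
$$(a+b)^2\Big/\Big(\frac1{t-1}+\frac1{t-1+\omega}\Big),$$
and Cauchy–Schwarz applies. If $c>b$, then $c=\omega a/(2+\omega)$. With $f=1$ the left side equals $(t-1)a^2\cdot4(1+\omega)/(2+\omega)^2$, which is at most $(t-1)a^2$. ∎

### 3.2. Proof of Theorem 1.1

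Put $\operatorname{pen}(k)=\sum_{j\le k}\lambda_j^2$. This function is subadditive, and $k!\ge(k/e)^k$ gives $\operatorname{pen}(k)\le2k\lambda_k^2$. Every $b$ feasible for (1.4) has $(X^T(y-Xb))_{(j)}\le6\lambda_j$, and hence
$$\|X^T(y-Xb)\|_{(j)}^2\le36\operatorname{pen}(j),\qquad j\le S.\tag{3.3}$$

We first replace $\beta$ by a sparser surrogate, following [8].

**Lemma 3.4.** *Suppose that $\delta_{2S}\le\delta<1$. There is a nonrandom $\bar\beta$ with $\bar k\le S$ nonzero entries such that*
$$(1-\delta)\|\beta-\bar\beta\|^2+\operatorname{pen}(\bar k)\le2\mathcal R(\beta),$$
*and, with probability at least $1-1/p$, both $\beta$ and $\bar\beta$ are feasible for (1.4).*

*Proof.* Let $\bar\beta$ minimize $\|X(\beta-b)\|^2+\operatorname{pen}(\|b\|_0)$. Comparison with $b=\beta$ gives $\bar k\le S$.

Let $k$ be the last index with $\beta_{(k)}\ge\lambda_k$, or zero if there is none. Comparison with the $k$ largest entries of $\beta$ bounds the minimum by $2\sum_{j>k}\beta_{(j)}^2+2k\lambda_k^2\le2\mathcal R(\beta)$. The stated inequality follows because $\beta-\bar\beta$ is $2S$-sparse.

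Put $w=G(\beta-\bar\beta)$ and let $|A|=j\le S$. Adding $w_A/2$ to $\bar\beta$ lowers the quadratic term by at least $\|w_A\|^2/2$ and raises the penalty by at most $\operatorname{pen}(j)$. Thus $\|w_A\|^2\le4j\lambda_j^2$, and so $\|w_A\|_1\le2j\lambda_j$.

Finally, for a vector $s$ of signs supported on $A$, the variable $\langle z,Xs\rangle$ is Gaussian with variance at most $2j\sigma^2$. It exceeds $4j\lambda_j$ with probability at most $(ep/j)^{-4j}$. There are at most $(ep/j)^{2j}$ such vectors, and $\sum_{j\le S}(ep/j)^{-2j}\le1/p$. Outside this event, $\|(X^Tz)_A\|_1\le4j\lambda_j$ for all such $A$, and both vectors are feasible. ∎

Choose $\varepsilon>0$ and $S_0$ so that $(1+3/\sqrt{tS_0})\delta\le\delta_{DS}(t)-3\varepsilon$. Work on the event of Lemma 3.4. If $\bar k=0$, then $\hat\beta=\bar\beta=0$ and we are done.

Otherwise put $k=\max(\bar k,S_0)\le S$, $K=tk$ and $h=\hat\beta-\bar\beta$. Since $\|\hat\beta\|_1\le\|\bar\beta\|_1$, Lemma 3.3 applies with any set $T$ of size $k$ containing the support of $\bar\beta$. Inserting the resulting $x$ into (3.2) with $v=0$, and then using (3.3), we get
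$$2\varepsilon^2\|h\|^2\le\|Gh\|_{(K)}^2\le144\,t\operatorname{pen}(k)\le144\,tS_0\operatorname{pen}(\bar k).$$
Together with Lemma 3.4 this proves (1.5). ∎

### 3.3. Proof of Theorem 1.2

(a) We perturb the first design of Section 2. Let $a=t/\sqrt{t^2-1}-1$ and let $\varepsilon>0$ be small. Let $h$ equal $1$ on a set $T$ of size $S$, and $-a$ on a set $U$ of size $\lfloor(1-\varepsilon)S/a\rfloor$. Put $p=S+|U|$. Let $g$ equal $1$ on $T$ and $S/(a|U|)$ on $U$, so that $\langle g,h\rangle=0$. The matrix
$$G_0=I-hh^T/\|h\|^2+\delta_{DS}(t)\,gg^T/K,\qquad K=tS,$$
is positive semidefinite, and $G_0h=0$. For large $S$, its quadratic form differs from the one considered in Section 2 by $O(\varepsilon)$ on $K$-sparse unit vectors.

Let $X=G_0^{1/2}\Delta^{-1}$, where the diagonal matrix $\Delta=I+O(1/S)$ normalizes the columns. For small $\varepsilon$ and large $S$ we have $\delta_K\le\delta$, and the null vector $h'=\Delta h$ obeys $\|h'_U\|_1\le(1-\varepsilon/2)\|h'_T\|_1$.

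Take $\beta=Mh'_T$. Whenever $\beta$ is feasible, so is $-Mh'_U$. Hence $\|\hat\beta\|_1\le(1-\varepsilon/2)\|\beta\|_1$, and the error tends to infinity with $M$.

(b) Choose disjoint sets of indices $W_1,\dots,W_S$ of sizes $n_j=\lceil\sqrt{p/j}/4\rceil$. This is possible because $\sum_jn_j\le S+\sqrt{pS}/2\le p$. Independently for each $j$, give $\beta'$ one entry of magnitude $a_j=\min(\beta_{(j)},c_0\lambda_j)$, with uniformly random sign and position in $W_j$.

Even when the other entries are revealed, the $j$th is one of $2n_j$ hypotheses whose mutual Kullback–Leibler divergences are at most $2a_j^2/\sigma^2$. Also $\log(2n_j)\ge c\log(ep/j)$. For a small absolute $c_0$, Fano's inequality (or the two-point bound when $n_j=1$) shows that any decoder errs with probability at least $1/4$.

Decode by the hypothesis nearest to $\hat\beta_{W_j}$. An error costs at least $a_j^2/2$ in squared loss. The total weight $\sum_ja_j^2\,1\{\text{error in }W_j\}$ has mean at least a quarter of its maximum $\sum_ja_j^2$. It is therefore at least an eighth of this maximum with probability at least $1/8$. Since $\sum_ja_j^2\ge c_0^2\mathcal R(\beta)$, some value of $\beta'$ has the stated property. ∎

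### 3.4. Proof of Theorem 1.3

From a candidate $m$ we compute three directions. We show that if $m$ is feasible and far from $\beta$, one of them is correlated with $\beta-m$. Trying all three, with both signs, then makes progress.

Fix a sparsity $k$ and a tolerance $\tau\in(0,1)$. Put $K=tk$ and $r=2t-1$. Let $\operatorname{clip}(m,\ell)$ truncate each entry of $m$ to $[-\ell,\ell]$, and let $s=\operatorname{sgn}(m)$.

*The levels.* For $\ell\ge0$ put $\alpha=\operatorname{clip}(m,\ell)$ and $\gamma=m-\alpha$. Let $\theta_1,\theta_2>0$ be the unique solutions of
$$\sum_i\min(|\alpha_i|,\theta_1)+\tau k=K\theta_1,\qquad\sum_i\min(|\gamma_i|,\theta_2)+\tau k=(K-k)\theta_2.\tag{3.4}$$
They are continuous in $\ell$. The quantity $\theta_2-\theta_1-2\ell$ is positive at $\ell=0$ and negative for large $\ell$, so we may fix an $\ell>0$ at which it vanishes. Write
$$\theta_1=\theta-\ell,\qquad\theta_2=\theta+\ell,\qquad Q^2=r\big(t\theta_1^2+(t-1)\theta_2^2\big),\quad Q>0.$$
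Let $H=\{i:3\ell/2<|m_i|<5\ell/2\}$ if $\ell\le\theta/10$, and let $H=\varnothing$ otherwise.

*The walk.* Start with $v=0$ and $F=H$. Suppose that some $w$ supported on $F$ has $\langle s,w\rangle=0$ and $q(w)<-\|w\|^2/2$; this is an eigenvalue problem. The form $q+\|\cdot\|^2/2$ is concave along $w$, so it does not increase when $v$ moves in one of the directions $\pm w$. Move in that direction until a coordinate in $F$ reaches $\pm\ell/2$, remove that coordinate from $F$, and repeat.

After at most $p$ steps we have a vector $v$ supported on $H$ and a set $F\subset H$ such that
$$\|v\|_\infty\le\ell/2,\qquad\langle s,v\rangle=0,\qquad q(v)\le-\|v\|^2/2\le-\ell^2|H\setminus F|/8,\tag{3.5}$$
$$\|Xw\|^2\ge\|w\|^2/2\quad\text{whenever }w\text{ is supported on }F\text{ and }\langle s,w\rangle=0.\tag{3.6}$$
The three *directions of $m$* are $\alpha$, $\operatorname{clip}(m,Q)$ and $s_F$.

**Proposition 3.5.** *There is an absolute constant $t_0$ such that the following holds for all $t\ge t_0$, all $\varepsilon,\kappa>0$ and all $\tau\le\tau_0(t,\varepsilon,\kappa)$. Assume that $(1+3/\sqrt K)\delta_K\le\delta_*(t)-3\varepsilon$. Let $\beta$ be $k$-sparse, put $h=\beta-m$, and suppose that*
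$$\|h\|^2\le k,\qquad\|Gh\|_{(K)}\le\tau\sqrt k,\qquad\|m\|_1\le\|\beta\|_1+\tau k.$$
*If $|\langle w,h\rangle|\le\tau\sqrt k\,\|w\|$ for each direction $w$ of $m$, then $\|h\|^2<\kappa k$.*

The proof is in the Appendix.

*A decoder.* Let $\delta_K\le\delta<\delta_*(t)$ and put $\operatorname{res}(b)=\|X^T(y-Xb)\|_{(K)}$. Given $\eta>0$, suppose that some $k$-sparse $\beta$ has $\operatorname{res}(\beta)\le\eta$. We show how to find a $k$-sparse vector within $C\eta$ of it. For $k$-sparse $b$, restricted isometry gives
$$(1-\delta)\|b-\beta\|-\eta\le\operatorname{res}(b)\le2\|b-\beta\|+\eta.\tag{3.7}$$

Choose $\varepsilon$ and $S_0$ so that the isometry assumption of the proposition holds for $k\ge S_0$. If $k<S_0$, minimize $\operatorname{res}$ over all supports of size $k$ and use (3.7).

Otherwise choose $\kappa$ and then $\tau\le\tau_0$ with $4\sqrt\kappa+\tau\le(1-\delta)/2$. Suppose we have a $k$-sparse $b$ and a number $R\ge\max(\|b-\beta\|,2\eta/\tau)$. We will halve the bound $R$. Rescale so that $R=\sqrt k$.

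Since $\|b-\beta\|_1\le\sqrt2\,k$, one of $O(1/\tau)$ known values $L$ lies in $[\|\beta\|_1,\|\beta\|_1+\tau k]$. For each value, let $P_L$ be the Euclidean projection onto the convex set $\{m:\|m\|_1\le L,\ \operatorname{res}(m)\le\eta\}$, skipping empty sets. Grow a tree of depth $\lceil\tau^{-2}\rceil$ with root $P_Lb$. The children of a node $m$ are the points $P_L(m\pm\tau\sqrt k\,w/\|w\|)$, where $w$ ranges over the nonzero directions of $m$.

For the correct $L$, the convex set contains $\beta$, so projecting never increases the distance to $\beta$. If a node fails the condition on directions in Proposition 3.5, one of its children is closer to $\beta$ by at least $\tau^2k$ in squared distance. Hence some node meets all the hypotheses of the proposition, and it lies within $\sqrt\kappa R$ of $\beta$.

Truncate every node to its $k$ largest entries, which at most doubles its distance to $\beta$. Keep the truncation with the least residual. By (3.7), its error is at most $(4\sqrt\kappa R+2\eta)/(1-\delta)\le R/2$. The number of nodes depends only on $t$ and $\delta$.

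Starting from $b=0$ and $R=(\operatorname{res}(0)+\eta)/(1-\delta)$, we reach an error of at most $2\eta/\tau$ in $O(\log(2+\|y\|/\eta))$ rounds.

*The estimator.* For $1\le k\le S$, let $b_k$ be the output of the decoder with $\eta=6\sqrt{t\operatorname{pen}(k)}$, and let $b_0=0$. Return $b_k$ for the least $k$ such that
$$\|X^T(y-Xb_k)\|_{(j)}\le C_1\sqrt{\operatorname{pen}(j)}\qquad\text{for all }\max(k,1)\le j\le S.$$

On the event of Lemma 3.4, (3.3) shows that $\bar\beta$ meets the assumption of the decoder at $k=\bar k$. So $\|b_{\bar k}-\bar\beta\|\le C\sqrt{\operatorname{pen}(\bar k)}$, and $b_{\bar k}$ passes the test if $C_1=C_1(t,\delta)$ is large enough. The returned vector $\hat\beta$ is therefore $\bar k$-sparse. If $\bar k=0$, it equals $\bar\beta$. Otherwise the test at $j=\bar k$ gives
$$(1-\delta)\|\hat\beta-\bar\beta\|\le\|G(\hat\beta-\bar\beta)\|_{(2\bar k)}\le\sqrt2\,(C_1+6)\sqrt{\operatorname{pen}(\bar k)}.$$
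Lemma 3.4 completes the proof. ∎

If one enumerates supports for every $k$, the same argument proves (1.5) under $\delta_{2S}<1$.

### 3.5. Proof of Theorem 1.4

Let the samples in Hypothesis H be the rows of $A$, let $\Sigma$ be their covariance, and put $K=tS$. The standard bound on Gaussian singular values and a union bound over supports show that, with probability $1-o(1)$,
$$\big|\|Ax\|^2/n-x^T\Sigma x\big|\le C\sqrt{K\log p/n}\,\|x\|^2=o(\|x\|^2)\quad\text{for all $K$-sparse }x.\tag{3.8}$$
With $\sigma=S^{-1/4}$ and fresh noise $z\sim N(0,\sigma^2I_{n+1})$, form
$$X_0=\begin{pmatrix}A/\sqrt n\\ \sqrt{\delta_*(t)/K}\;\mathbf 1^T\end{pmatrix},\qquad y=\begin{pmatrix}0\\ S\sqrt{\delta_*(t)/K}\end{pmatrix}+z.$$
Let $X=X_0\Delta^{-1}$, where the diagonal matrix $\Delta=I+o(1)$ normalizes the columns. Run the estimator, stopping it if it exceeds its time bound. Let $\hat T$ index the $S$ largest entries of its output, and declare a spike if $\|A\mathbf 1_{\hat T}\|^2<nS/2$.

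If there is no spike, (3.8) shows that none is declared, with probability $1-o(1)$.

If there is a spike, (3.8) and the case $a=0$ of (2.1) give $\delta_K(X)\le\delta_*(t)+o(1)\le\delta$. Put $\beta=\Delta\mathbf 1_T$. Given $A$ and $T$, the mean of $y$ differs from $X\beta$ by a vector of squared norm $\|A\mathbf 1_T\|^2/n$, whose expectation is $1/S=o(\sigma^2)$. So the law of $y$ is within $o(1)$ in total variation of the model (1.1).

Either oracle inequality now gives $\|\hat\beta-\beta\|^2=O(S\sigma^2\log p)=o(S)$. Hence $|\hat T\setminus T|=o(S)$ and $\mathbf 1_{\hat T}^T\Sigma\mathbf 1_{\hat T}=o(S)$. By (3.8), a spike is declared with probability $1-o(1)$. This contradicts Hypothesis H. ∎

*Evidence for Hypothesis H.* Let $J$ be the overlap of two independent copies of $T$, so that $\mathbf P(J\ge j)\le(S^2/p)^j=S^{-j}$. By the formula of [2], as expanded in [11], the projection of the likelihood ratio onto polynomials of degree at most $\sqrt S$ has squared norm at most
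$$\mathbf E\sum_{d\le\sqrt S/2}\frac{(nJ^2/S^2)^d}{d!}.$$
The sum is at most $e^{2J}$ when $J\le\sqrt S$, and it is always at most $e\,n^{\sqrt S/2}$. The expectation is therefore $1+o(1)$. Polynomials of degree up to $\sqrt S$ cannot separate the two distributions.

## 4. Discussion

### 4.1. Significance for model selection

Candès and Tao suggested informally that the Dantzig selector fails only near the point where every procedure fails. On the scale of $\delta_{tS}$ there are three separate boundaries:

* $\ell_1$ minimization stops at $\delta_{DS}(t)$.
* Conditionally on Hypothesis H, efficient estimation stops no later than $\delta_*(t)$, and exactly there for $t\ge t_0$.
* Exhaustive search continues up to $1$.

The first two boundaries are close. They differ by less than $0.018$ when $t=2$, and by about $1/(8t^3)$ for large $t$. So a single linear program is nearly the best efficient method, though not exactly the best.

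We have not computed $t_0$, and the constants in the running time of Theorem 1.3 are very large. We expect the theorem to hold for every $t\ge2$, which would make $3/4$ the threshold at order $2S$, but we have not proved this. It would also be desirable to base Theorem 1.4 on a worst-case assumption.

### 4.2. Connections with other work

The closest work is that of Cai and Zhang [7], whose threshold R. Y. Zhang [20] recently extended to the lasso. Cai and Zhang also compare two sparse vectors built from a null vector, but their argument does not use the diagonal of $X^TX$. Lemma 3.1 combines Maurey's sampling method, as in Oliveira's transfer principle [17], with an averaging bound of Koiran and Zouzias [13]. The matrix (2.1) adds a rank-one term to the examples of [7, 10].

The rate $S\log(p/S)$ is attained adaptively by SLOPE, under Gaussian designs [18] or restricted eigenvalue conditions [4]. A Dantzig selector with a sorted constraint appears in [14]. Program (1.4) keeps the plain $\ell_1$ objective, which is why the better logarithm costs nothing in the isometry condition.

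The walk in Section 3.4 is of the kind introduced by Beck and Fiala [3]. The potential argument for the search tree is familiar from boosting proofs of regularity lemmas [19].

Reductions from negative spikes to sparse regression are due to Kelner, Koehler, Meka and Rohatgi [12] and to Buhai, Ding and Tiegel [6]. Their designs are ill conditioned on sparse vectors, as are those of [21]. The extra row in Section 3.5 restores restricted isometry with the optimal constant. Lin, Mirrokni and Woodruff [15] prove a related barrier, which concerns how the output sparsity must grow with the restricted condition number.

## Appendix: proof of Proposition 3.5

Suppose that $\|h\|^2\ge\kappa k$. Below, $c$ and $C$ are positive absolute constants, and $t$ is larger than an absolute constant. The symbol $o(1)$ denotes a quantity tending to zero with $\tau$, uniformly for fixed $t,\varepsilon,\kappa$.

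Let $T$ be a set of size $k$ containing the support of $\beta$. The $\ell_1$ assumption gives $\|h\|_1\le2\|h_T\|_1+\tau k\le3k$. Hence $\sum_i\min(|m_i|,a)\le(a+3)k$ for every $a>0$. By (3.4),
$$\ell<\theta<\theta_2\le4/(t-2),\qquad Q\le r\theta_2\le C.$$
Thus $\alpha$ and $\psi=\operatorname{clip}(m,Q)$ have norm at most $C\sqrt k$, and both $\langle\alpha,h\rangle$ and $\langle\psi,h\rangle$ are $o(k)$. Put $D_a(x)=a^2-(a-|x|)_+^2$.

**Step 1: an upper bound on $\|h\|$.** For $\rho=\min(1,|x|/a)$ we have
$$x^2/\rho=\max(a|x|,x^2)=x^2+D_a(x)-a^2\rho.$$
Using these weights with $a=\theta_1$, and recalling (3.4), we get
$$N(\alpha)^2\le\|\alpha\|^2+\sum_iD_{\theta_1}(\alpha_i)-K\theta_1^2+o(k).$$

Next let $\gamma'=\gamma\pm v$. On $H$ we have $|\gamma'_i|=|\gamma_i|\pm s_iv_i\le2\ell\le\theta_2$. Since $\langle s,v\rangle=0$, the sums $\sum_i\min(|\gamma'_i|,\theta_2)$ and $\sum_i\max(\theta_2|\gamma_i'|,\gamma_i'^2)$ are the same as for $\gamma$. The weights $\rho_i=1$ on $T$ and $\rho_i=\min(1,|\gamma'_i|/\theta_2)$ off $T$ are therefore admissible, and they give
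$$N(\beta-\gamma')^2\le\|\beta-\gamma'\|^2-\|\gamma'\|^2+\sum_i\max(\theta_2|\gamma_i|,\gamma_i^2).$$
The first two terms together are affine in $\gamma'$. So the average over the two signs is at most
$$\|\beta-\gamma\|^2+\sum_iD_{\theta_2}(\gamma_i)-(K-k)\theta_2^2+o(k).$$

Apply (3.2) with $x=\alpha$, $u=\beta-\gamma$ and $1/\omega=1+1/r$. Note that $\|u\|^2-\|\alpha\|^2=\|h\|^2+o(k)$ and $q(v)\le0$. For small $\tau$ we obtain
$$\frac{\|h\|^2+kQ^2}r+|q(v)|+\frac{3\varepsilon\kappa k}4\le\sum_i\Omega(|m_i|),\tag{A.1}$$
where $\Omega(x)=2a^2+D_{\theta_1}(a)+D_{\theta_2}(x-a)$ with $a=\min(x,\ell)$. Explicitly,
$$\Omega(x)=\begin{cases}2\theta x-2\ell x+x^2+(x-\theta_1)_+^2,&0\le x\le\ell,\\ 2\theta x-(x-2\ell)^2+(2\ell-\theta)_+^2,&\ell\le x\le\ell+\theta_2,\end{cases}$$
and $\Omega$ is constant beyond $\ell+\theta_2$.

**Step 2: a lower bound on $\|h\|$.** For every $i$,
$$h_i^2+Q^2\,1\{i\in T\}\ge D_Q(m_i)+2Q(|\beta_i|-|m_i|)-2\psi_ih_i.$$
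When $|m_i|\le Q$, the difference of the two sides is $\beta_i^2-2Q|\beta_i|+Q^21\{i\in T\}\ge0$. When $m_i>Q$, the right side is $Q^2+4Q(-\beta_i)_+$, and the inequality is clear both on and off $T$. The case $m_i<-Q$ is symmetric. Summing gives $\|h\|^2+kQ^2\ge\sum_iD_Q(m_i)-o(k)$.

Put $\mu_i=\min(|m_i|,\ell+\theta_2)$ and $\Gamma=D_Q/r-\Omega$. Combining the last bound with (A.1),
$$\sum_i\Gamma(\mu_i)+|q(v)|+\varepsilon\kappa k/2\le0.\tag{A.2}$$

**Step 3: $\Gamma$ is positive outside the band $H$.** Let $g=\sqrt{\theta^2+\ell^2}-\theta$, so that $0.4\,\ell^2/\theta\le g\le\ell$. We have
$$Q/r=\sqrt{\theta^2+\ell^2-2\theta\ell/r}\ge\theta+g-2\ell/r.$$
For $0\le x\le\ell+\theta_2$ we have $x\le3\theta\le Q$, and therefore
$$\Gamma(x)\ge\Gamma_0(x)-4x(\ell+x)/r,\qquad\Gamma_0(x)=2(\theta+g)x-\Omega(x).$$
There are two cases.

* If $\ell\le\theta/10$, the positive parts in the formula for $\Omega$ vanish. Then $\Gamma_0(x)\ge\ell x$ for $x\le\ell$, and $\Gamma_0(x)\ge(x-2\ell)^2$ for $x\ge\ell$.
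* If $\ell>\theta/10$, then $\Gamma_0(x)\ge2gx$ for $x\le\ell$. For $x\ge\ell$, use $(2\ell-\theta)_+\le\min(\ell,\ell^2/\theta)$ to get $\Gamma_0(x)\ge4g\ell-g^2-\ell^3/\theta\ge0.2\,\ell^3/\theta$.

In both cases, for large $t$, we have $\Gamma(\mu_i)\ge c\mu_i(\ell+\mu_i)$ off $H$ and $\Gamma(\mu_i)\ge-C\ell^2/r$ on $H$. By (A.2) and (3.5),
$$c\,\ell\sum_{i\notin H}\mu_i+\frac{\ell^2|H\setminus F|}8+\frac{\varepsilon\kappa k}2\le\frac{C\ell^2|H|}r.\tag{A.3}$$
In particular $H$ is not empty, so $\ell\le\theta/10$.

Adding the two equations (3.4) now gives $\sum_i\mu_i=k(r\theta-\ell-2\tau)$. Hence $\ell|H|\le kr\theta\le Ck$, and (A.3) yields
$$\ell\ge c\,\varepsilon\kappa,\qquad|H|\le\frac{Ck}{\varepsilon\kappa},\qquad\sum_{i\notin F}\mu_i\le Ck\theta.\tag{A.4}$$
Thus $\theta$ is bounded below independently of $\tau$. We may therefore assume that each $o(1)$ term below is at most $\theta^2$.

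**Step 4: $h$ is concentrated on $F$.** Since $\Omega(x)\le2\theta x$ and $Q^2/r\ge(r-1)\theta^2$, inequality (A.1) gives
$$\|h\|^2\le kr(r+1)\theta^2.$$
On the other hand, the assumption on the direction $s_F$ and (A.4) give $\langle s_F,h\rangle=o(k)$. Off $T$ we have $s_ih_i=-|m_i|$. Therefore
$$\|h_{F\cap T}\|_1\ge\|m_{F\setminus T}\|_1-o(k)\ge\sum_i\mu_i-Ck\theta-\tfrac52\ell k-o(k)\ge k(r-C)\theta.$$
As $|T|=k$, it follows that
$$\|h_F\|^2\ge k(r-C)^2\theta^2,\qquad\|h_{F^c}\|^2\le Ckr\theta^2.$$

By (A.4), at most $Ck$ indices outside $F$ lie in $T$ or have $|m_i|>\ell+\theta_2$. At the other indices outside $F$ we have $|h_i|=\mu_i$. Hence $\|h_{F^c}\|_1\le C\sqrt k\,\|h_{F^c}\|+Ck\theta$. Lemma 3.1 and (3.1) now give
$$\|Xh_{F^c}\|^2\le2N(h_{F^c})^2\le Ckr\theta^2.$$
Also $\|Xh\|^2\le\|Gh\|_{(K)}N(h)=o(k)$.

Finally, let $w=h_F-\langle s_F,h\rangle s_F/|F|$. This vector is supported on $F$ and orthogonal to $s$. The vector $w-h_F$ has norm at most $\tau\sqrt k$ and at most $Ck/(\varepsilon\kappa)$ nonzero entries, so Lemma 3.1 and (3.1) give $\|X(w-h_F)\|=o(\sqrt k)$. We conclude that
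$$\|w\|\ge(r-C)\,\theta\sqrt k,\qquad\|Xw\|\le C\sqrt r\,\theta\sqrt k.$$
This contradicts (3.6) once $r$ exceeds an absolute constant. ∎
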